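\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\q}{\boldsymbol q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{Lower Bounds and Separation for Query Rewriting:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikot, Kontchakov, Podolskii and Zakharyaschev proved that every monotone
Boolean function in \NP{} can be encoded by a conjunctive query and an \OWLQL{}
ontology so that the size of their rewritings reflects the formula and circuit
complexity of the function. We give a short proof of this theorem, covering both
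its lower and its upper bounds. A circuit is written as a system of equations of
the form `exactly one of these variables is~1'. The query lists the equations,
and the ontology consists of four axiom schemes that do not depend on them. The
encoding is verified with one model of linear size, without canonical models,
tree witnesses or hypergraph programs.
\end{abstract}


\section{Introduction}

In ontology-based data access (OBDA), a conjunctive query (CQ) is answered by
first compiling the ontology into it and then evaluating the result, a
\emph{rewriting}, over the data alone. For \OWLQL{} ontologies, rewritings always
exist~\cite{CDLLR07}. They are usually given as first-order (FO) formulas,
positive existential (PE) formulas or nonrecursive Datalog (NDL) programs, and
their size decides whether the method is usable.

Kikot, Kontchakov, Podolskii and Zakharyaschev~\cite{KKPZ12} related this size to
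circuit complexity. Their main theorem~\cite[Theorem~7]{KKPZ12} associates, with
any monotone function in \NP, a CQ and an ontology whose PE-, NDL- and
FO-rewritings behave, respectively, like monotone formulas, monotone circuits and
arbitrary formulas for the function. Exponential lower bounds and separations
between the three kinds of rewriting follow.

We know of two ways to obtain such an encoding. The original
one~\cite{KKPZ12,GKKPSZ14}, which builds on~\cite{KKZ11}, turns a circuit into a
CNF and generates an exponentially large canonical model: a binary tree of truth
assignments with side paths for the clauses. It then analyses how the long paths
of the query can be mapped into this model. The later
one~\cite{KKPZ14,BKKPZ18}, surveyed in~\cite{Pod15}, needs only ontologies of
depth~2. It simulates circuits by hypergraph programs, builds a query and an
ontology from the hypergraph, and relates the hyperedges to the tree witnesses of
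the query in the canonical model.

In this paper, we prove the theorem directly from the definition of entailment.
The proof is shorter for three reasons:
\begin{itemize}\itemsep=0pt
\item[--] A single rule translates the circuit, giving three equations per gate.
\item[--] The ontology depends only on the number of inputs and variables, so its
  models can be understood without looking at the circuit.
\item[--] One lemma gives the answer to the query over \emph{all} data with a
  single individual, and hence serves for the lower and the upper bounds alike.
  It replaces the canonical model by an explicit model with two truth values and
  at most one further point per variable.
\end{itemize}

The closest earlier construction is the depth-2 encoding
of~\cite{KKPZ14,BKKPZ18}. Our equations form an instance of exact cover, a close
relative of hypergraph programs, and the two-edge branches generated by our
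ontology adapt the branches used there. Expressing Boolean relations by `exactly
one' constraints goes back to Schaefer~\cite{Sch78}. The restriction to one
individual, the use of disjointness to dispose of unwanted data, and the
grounding argument of Lemma~\ref{l:ground} come from~\cite{KKPZ12}. Our
contribution is the encoding of Section~\ref{s:enc} and its verification. No
result of these papers is assumed in the proof.


\section{Ontologies, Queries and Rewritings}

We need only a small part of \OWLQL. A \emph{role} is a binary predicate $P$ or
its inverse $P^-$. A \emph{basic concept} is a unary predicate or an expression
$\exists R$, for a role $R$, which denotes the set of elements with an outgoing
$R$-edge. A \emph{TBox} $\T$ is a finite set of axioms $B\sqsubseteq B'$,
$R\sqsubseteq R'$ and $B\sqcap B'\sqsubseteq\bot$, expressing inclusion of basic
concepts, inclusion of roles and disjointness. An \emph{ABox} $\A$ is a finite
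set of unary and binary ground atoms. All our CQs are Boolean, that is,
existentially closed conjunctions of atoms. We write $(\T,\A)\models\q$ if $\q$
holds in all models of $\T$ and $\A$; in particular, this is so if there are no
such models.

A signature $\Sigma$ is \emph{suitable} for $\q$ and $\T$ if it contains their
predicates and at least one constant. It has no built-in predicates. For an ABox
$\A$ over $\Sigma$, let $\I_\A$ be the structure on the constants of $\Sigma$
whose true atoms are precisely those in $\A$. A sentence $\q'$ over $\Sigma$,
built with $\land,\lor,\neg,\exists,\forall$, is an \emph{FO-rewriting} for $\q$
and $\T$ if
\[
(\T,\A)\models\q \quad\text{iff}\quad \I_\A\models\q',
\qquad\text{for all ABoxes $\A$ over $\Sigma$.}
\]
It is a \emph{PE-rewriting} if it consists of an existential prefix and a matrix
built with $\land$ and $\lor$.

An \emph{NDL-query} $(\Pi,G)$ consists of a nullary goal predicate $G$ and a
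finite set $\Pi$ of universally closed Horn clauses with an acyclic dependence
relation on predicates. Each variable in the head of a clause must occur in its
body. As in~\cite{KKPZ12}, the queries are \emph{pure}: heads contain no
constants. We call $(\Pi,G)$ an \emph{NDL-rewriting} if, for all ABoxes $\A$ over
$\Sigma$, we have $(\T,\A)\models\q$ iff $\Pi,\A\models G$. The \emph{size} of a
sentence or a program is the number of its symbols.


\section{Monotone Functions and Circuits}\label{s:circ}

Circuits have binary $\land$- and $\lor$-gates and unary $\neg$-gates, and their
\emph{size} is the number of nodes. A circuit is \emph{monotone} if it has no
$\neg$-gates, and a \emph{formula} if no gate has two outgoing edges. We allow
the leaves $0$ and $1$. Unless the function computed is constant, they can be
removed without increasing the size.

A family $f^1,f^2,\dots$ of functions $f^n\colon\{0,1\}^n\to\{0,1\}$ is \emph{in}
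\NP{} if there are circuits $\C^n$ of polynomial size, with additional
\emph{advice} inputs, such that $f^n(\vec\alpha)=1$ iff
$\C^n(\vec\alpha,\vec\beta)=1$ for some $\vec\beta$. A function $f$ is
\emph{monotone} if $\vec\alpha'\le\vec\alpha$ (componentwise) implies
$f(\vec\alpha')\le f(\vec\alpha)$.

The following facts about monotone functions in \NP{} are used only for the
applications in Section~\ref{s:app}.
\begin{itemize}\itemsep=0pt
\item[--] \textsc{Clique} asks whether an $r$-vertex graph has a $k$-clique. For
  $k=\lfloor\frac14(r/\log r)^{2/3}\rfloor$, its monotone circuits have size
  $2^{\Omega(\sqrt k)}$~\cite{AB87}.
\item[--] \textsc{Gen} asks whether $r$ can be generated from $1$ by a given set
  of rules `$i$ and $j$ generate $k$', where $1\le i,j,k\le r$. It has monotone
  circuits of polynomial size, but its monotone formulas have size
  $2^{r^{\Omega(1)}}$~\cite{RM97}.
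\item[--] \textsc{Matching} asks whether a bipartite graph with $r+r$ vertices
  has a perfect matching. It has formulas of size $r^{O(\log r)}$~\cite{BGH82},
  but its monotone formulas have size $2^{\Omega(r)}$~\cite{RW92}.
\end{itemize}


\section{Circuits, Equations and OBDA}\label{s:enc}

Fix a monotone $n$-ary function $f$ and a circuit $\C$ with advice inputs for it.
At the cost of a constant factor in size, we assume that every node of $\C$ other
than an input or an advice input is a \textsc{nor}-gate $g=\neg(h\lor h')$, where
$h=h'$ is allowed.

Regard the nodes of $\C$ as variables with values $0$ and $1$. For each gate
$g=\neg(h\lor h')$, take three new variables $u,v,w$ and the following equations
over the integers:
\begin{equation}\label{eq:nor}
g+h+u=1,\qquad g+h'+v=1,\qquad u+v+w=1.
\end{equation}
Add the equation $o=1$ for the output node $o$, and denote the resulting system
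by $E$. List all the variables as $p_1,\dots,p_m$, starting with the $n$ inputs.
Both $m$ and $|E|$ are $O(|\C|)$. The variables within an equation are distinct,
so we identify each equation with the set $e\subseteq\{1,\dots,m\}$ of their
indices.

\begin{lemma}\label{l:eq}
We have $f(\vec\alpha)=1$ iff $E$ has a solution $\vec\gamma\in\{0,1\}^m$ with
$\gamma_i\le\alpha_i$ for all $i\le n$.
\end{lemma}
\begin{proof}
If $g=1$, then \eqref{eq:nor} says that $h=h'=u=v=0$ and $w=1$. If $g=0$, then
the first two equations say that $u=1-h$ and $v=1-h'$, and the third can be
solved for $w$ iff $h+h'\ge1$. So \eqref{eq:nor} can be solved for $u,v,w$ iff
$g=\neg(h\lor h')$. Hence the solutions of $E$, restricted to the nodes, are the
computations of $\C$ with output~$1$. A solution as in the lemma therefore exists
iff $f(\vec\alpha')=1$ for some $\vec\alpha'\le\vec\alpha$. By monotonicity, this
means $f(\vec\alpha)=1$.
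\end{proof}

Take unary predicates $A,X_1,\dots,X_n$ and binary predicates $P_i,R_i$, for
$1\le i\le m$. For $n<i\le m$, let $X_i$ be another name for $A$. The TBox $\T_f$
consists of the following axioms, for $1\le i,j\le m$ with $j\ne i$:
\begin{align}
X_i &\sqsubseteq \exists P_i^-, \tag{T1}\\
\exists P_i &\sqsubseteq \exists R_i, \tag{T2}\\
P_i &\sqsubseteq R_j, \tag{T3}\\
A\sqcap\exists R_i &\sqsubseteq \bot. \tag{T4}
\end{align}
The query has a variable $y_e$ for each equation, a variable $z_i$ for each $p_i$
occurring in $E$, and one more variable $z_0$:
\[
\q_f \ =\ \exists\vec y\,\exists\vec z\ \Bigl[A(z_0)\ \land\
  \bigwedge_{e\in E}\Bigl(\bigwedge_{i\in e}R_i(y_e,z_i)\ \land\
  \bigwedge_{i\notin e}R_i(y_e,z_0)\Bigr)\Bigr],
\]
where $i$ ranges over $1,\dots,m$. Both $\T_f$ and $\q_f$ have size $O(|\C|^2)$.

The idea is shown in Fig.~\ref{fig}. An individual $a$ serves as the value~$0$.
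The atom $X_k(a)$ gives rise to a `selector' $s_k$ and an element $t_k$, which
serves as the value~$1$ for $p_k$. From $s_k$, the role $R_k$ leads to $t_k$,
while every other $R_i$ leads to $a$. Sending $y_e$ to $s_k$ thus selects $p_k$
as the only true variable of $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,font=\footnotesize]
\node (a) at (0,0) {$a$};
\foreach \k/\x in {1/-1.8,2/0,3/1.8}{
  \node (s\k) at (\x,1.4) {$s_\k$};
  \node (t\k) at (\x,2.5) {$t_\k$};
  \draw[->] (s\k) -- node[right] {$R_\k$} (t\k);
}
\draw[->] (s1) -- node[below left] {$R_2,R_3$} (a);
\draw[->] (s2) -- node[pos=0.3,fill=white,inner sep=1pt] {$R_1,R_3$} (a);
\draw[->] (s3) -- node[below right] {$R_1,R_2$} (a);
\begin{scope}[xshift=5.8cm]
\node (zero) at (0,0) {$0$};
\node (one) at (0,2.5) {$1$};
\foreach \k/\x in {1/-1.8,2/0,3/1.8}{\node (r\k) at (\x,1.4) {$s_\k$};}
\draw[->] (r1) -- node[above left] {$R_1$} (one);
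\draw[->] (r2) -- node[right,pos=0.3] {$R_2$} (one);
\draw[->] (r3) -- node[above right] {$R_3$} (one);
\draw[->] (r1) -- node[below left] {$R_2,R_3$} (zero);
\draw[->] (r2) -- node[pos=0.3,fill=white,inner sep=1pt] {$R_1,R_3$} (zero);
\draw[->] (r3) -- node[below right] {$R_1,R_2$} (zero);
\end{scope}
\end{tikzpicture}
\caption{Edges present in every model (left) and the model used in
Lemma~\ref{l:main} (right), for three variables. The lower edge leaving $s_k$
also belongs to $P_k$.}\label{fig}
\end{figure}

Call an ABox an \emph{$a$-ABox} if it contains no constant other than $a$. We
identify it with the truth assignment that makes exactly its atoms true.

\begin{lemma}\label{l:main}
For every $a$-ABox $\A$, we have $(\T_f,\A)\models\q_f$ iff $\A$ satisfies
\[
F \ =\ A(a)\ \land\ \Bigl[f\bigl(X_1(a),\dots,X_n(a)\bigr)\ \lor\
  \bigvee_{i=1}^m\bigl(P_i(a,a)\lor R_i(a,a)\bigr)\Bigr].
\]
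\end{lemma}
\begin{proof}
If $A(a)\notin\A$, then the one-point structure in which $A$ is false and all
other predicates are true is a model of $(\T_f,\A)$ refuting $\q_f$. If $\A$
contains $A(a)$ and some $P_i(a,a)$ or $R_i(a,a)$, then there are no models, by
(T2) and (T4). The claim holds in both cases.

So suppose that $A(a)\in\A$ and that no $P_i$ or $R_i$ occurs in $\A$. The set
$K=\{k\mid X_k(a)\in\A\}$ contains all of $n+1,\dots,m$. By Lemma~\ref{l:eq}, it
remains to show that
\begin{center}
$(\T_f,\A)\models\q_f$ \ iff \ $E$ has a solution $\vec\gamma$ with $\gamma_k=1$
only for $k\in K$.
\end{center}

$(\Leftarrow)$ Take such a solution and any model of $(\T_f,\A)$. For each
$k\in K$, axioms (T1) and (T2) give elements $s_k$ and $t_k$ with $P_k(s_k,a)$
and $R_k(s_k,t_k)$. Send $z_k$ to $t_k$ if $\gamma_k=1$, and send all other
$z$-variables, including $z_0$, to $a$. Send $y_e$ to $s_k$, where $k$ is the
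unique index in $e$ with $\gamma_k=1$. Then $A(z_0)$ and $R_k(y_e,z_k)$ are true.
Every other atom containing $y_e$ becomes $R_i(s_k,a)$ with $i\ne k$, and so is
true by~(T3).

$(\Rightarrow)$ Consider the structure with domain
$\{0,1\}\cup\{s_k\mid k\in K\}$ in which $a$ denotes $0$ and the true atoms are
those of $\A$ together with
\[
P_k(s_k,0),\qquad R_k(s_k,1),\qquad R_i(s_k,0)\quad\text{for } i\ne k,
\]
for all $k\in K$. These three kinds of atoms ensure (T1), (T2) and (T3),
respectively. Axiom (T4) holds because $A$ is true only at $0$, which has no
outgoing $R_i$-edge. So this is a model of $(\T_f,\A)$, and some assignment
satisfies all the atoms of $\q_f$ in it.

This assignment sends $z_0$ to $0$. Every other $z_i$ is the end of an
$R_i$-edge, and so is sent to a bit $\gamma_i$; put $\gamma_i=0$ if $p_i$ does
not occur in $E$. Each $y_e$ is sent to some $s_k$ with $k\in K$. Here $k\in e$,
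for otherwise $\q_f$ would contain $R_k(y_e,z_0)$, whereas $R_k(s_k,0)$ is false.
The atoms $R_i(y_e,z_i)$, $i\in e$, now give $\gamma_k=1$ and $\gamma_i=0$ for
all other $i\in e$. Thus every equation holds, and the index of its true variable
is in $K$.
\end{proof}


\section{From Rewritings to Circuits and Back}

Over one individual, quantifiers have nothing to choose from, and a rewriting is
just a formula or a circuit.

\begin{lemma}\label{l:ground}
Let $a$ be a constant of $\Sigma$, and let $Q$ be
\textup{(i)}~a PE-sentence,
\textup{(ii)}~an NDL-query, or
\textup{(iii)}~an FO-sentence, in which case we require $a$ to be the only
constant of $\Sigma$. Then the answer to $Q$ over $a$-ABoxes is computed by,
respectively, a monotone formula, a monotone circuit or a formula whose size does
not exceed that of $Q$.
\end{lemma}
\begin{proof}
Delete the quantifiers of $Q$ and replace all its variables with $a$. This does
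not change the answer over an $a$-ABox $\A$. In case~(iii), the domain is
$\{a\}$. In case~(i), every argument of an atom true in $\I_\A$ is $a$. So an
atom that is true under some assignment remains true when all variables are sent
to $a$, and the matrix is monotone in its atoms. In case~(ii), induction on
derivations shows that every argument of a derivable atom is $a$, since heads
contain no constants and their variables occur in the bodies. So a clause can
only be applied with all its variables equal to $a$.

Now make each ground atom a leaf: an input if it can belong to an $a$-ABox over
$\Sigma$, and $0$ otherwise. In cases (i) and (iii), this gives the required
formula. In case~(ii), compute each atom as the disjunction of its leaf and the
bodies of the clauses having it as their head, using the computed values for the
body atoms, and output the value of the goal. (A clause with an empty body just
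sets the leaf of its head to~$1$.) The circuit is acyclic as the program is
nonrecursive. It has at most one leaf per atom and one gate per symbol $\land$ or
$\to$ of the program.
\end{proof}

We can now prove the main theorem of~\cite{KKPZ12}. One convention of that paper
should be made explicit. In the upper bounds, writing a circuit or a formula of
size $s$ as a program or a sentence is charged $s$. The literal number of symbols
is $O(s)$, so under a literal count $U(n)$ has to be multiplied by an absolute
constant, both there and here. The lower bounds hold for the literal count.

\begin{theorem}\label{t:main}
Let $f^1,f^2,\dots$ be a family of monotone functions in \NP. There are CQs
$\q_n$ and \OWLQL{} TBoxes $\T_n$ of polynomial size, and a polynomial $p$, such
that the rewritings for $\q_n$ and $\T_n$ over any suitable signature $\Sigma$
have the following properties.
\begin{description}
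\item[\normalfont(1)] If all monotone formulas for $f^n$ have size at least
  $L(n)$, then so do all PE-rewritings.
\item[\normalfont(2)] If all monotone circuits for $f^n$ have size at least
  $L(n)$, then so do all NDL-rewritings. If $f^n$ has a monotone circuit of size
  at most $U(n)$ and $\Sigma$ has a single constant, then some NDL-rewriting has
  size at most $U(n)+p(n)$.
\item[\normalfont(3)] Let $\Sigma$ have a single constant. If all formulas for
  $f^n$ have size at least $L(n)$, then so do all FO-rewritings. If $f^n$ has a
  formula of size at most $U(n)$, then some FO-rewriting has size at most
  $U(n)+p(n)$.
\end{description}
\end{theorem}
\begin{proof}
Take $\q_n=\q_f$ and $\T_n=\T_f$ for $f=f^n$ and $\C=\C^n$, and fix a constant
$a$ of $\Sigma$.

\emph{Lower bounds.} By Lemmas~\ref{l:main} and~\ref{l:ground}, a rewriting gives
a formula or circuit for $F$, of the appropriate kind and of no greater size.
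Setting $A(a)$ to $1$ and all other inputs except $X_1(a),\dots,X_n(a)$ to $0$
turns it into one for $f$.

\emph{Upper bounds.} If $a$ is the only constant, then all ABoxes are $a$-ABoxes.
By Lemma~\ref{l:main}, any sentence or NDL-query computing $F$ is then a
rewriting. A formula or monotone circuit for $f$ becomes one for $F$ by adding
$4m+2$ nodes, and we may assume that it has no constant leaves, as $F$ is not
constant. To write the formula as a sentence, replace $a$ with a variable $x$ and
prefix $\exists x$. To write the circuit as a program, take a fresh nullary
predicate $G_g$ for each node $g$, with the clauses
\begin{itemize}\itemsep=0pt
\item[--] $S(x)\to G_g$ or $S(x,x)\to G_g$, if $g$ is the input $S(a)$ or
  $S(a,a)$;
\item[--] $G_h\land G_{h'}\to G_g$, if $g=h\land h'$;
\item[--] $G_h\to G_g$ and $G_{h'}\to G_g$, if $g=h\lor h'$.
\end{itemize}
The goal is the predicate of the output node. In both cases, the size is
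$U(n)+O(m)$, and $m$ is polynomial in $n$.
\end{proof}

\begin{remark}\label{r:one}
The TBox can even be made the same for all functions of $n$ variables. List the
nodes of $\C$ in topological order, with $u,v,w$ directly after their gate. Each
variable then shares an equation with at most three earlier ones. Give the input
$p_i$ the colour $c(i)=i$, and colour the other variables greedily with
$n+1,\dots,n+4$, so that the colours within each equation are distinct. Take
(T1)--(T4) with $n+4$ in place of $m$, and replace the conjunct of $\q_f$ for $e$
with
\[
\bigwedge_{i\in e}R_{c(i)}(y_e,z_i)\ \land\ \bigwedge_{k\notin c(e)}R_k(y_e,z_0).
\]
The proof of Lemma~\ref{l:main} goes through with $K$, the $s_k$ and the $t_k$
indexed by colours: a true variable $p_i$ is represented by $t_{c(i)}$ and
selected by $s_{c(i)}$.
\end{remark}


\section{Blow-ups and Separations}\label{s:app}

Our CQs and TBoxes obey the same size bound, $O(|\C^n|^2)$, as those
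of~\cite{KKPZ12}. The applications in Section~7 of that paper therefore follow
with the same exponents. We recall the unconditional ones in qualitative form.

\begin{corollary}
For each of the following properties, there are CQs $\q_n$ and \OWLQL{} TBoxes
$\T_n$ of size polynomial in $n$ that have it:
\begin{itemize}\itemsep=0pt
\item[--] all PE- and NDL-rewritings have size $2^{n^{\Omega(1)}}$;
\item[--] over signatures with a single constant, there are NDL-rewritings of
  polynomial size, but all PE-rewritings have size $2^{n^{\Omega(1)}}$;
\item[--] over signatures with a single constant, there are FO-rewritings of
  polynomial size, but all PE-rewritings have superpolynomial size.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:main} to the three functions of Section~\ref{s:circ}, padded
to $n$ variables. For \textsc{Clique} and \textsc{Gen}, take
$r=\lfloor n^{1/3}\rfloor$. For \textsc{Matching}, take
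$r=\lfloor 2^{\sqrt{\log n}}\rfloor$, so that $r^{O(\log r)}$ is polynomial in
$n$ and $2^{\Omega(r)}$ is not.
\end{proof}


\section{Conclusion}

All that the theorem requires of the ontology is the ability to say `exactly one'
in a CQ, and axioms (T1)--(T3) provide it. The simplification has a price outside
the statement of the theorem: we use role inclusions and cyclic queries, whereas
the encoding of~\cite{KKPZ12} has one role and a tree-shaped query. Cycles cannot
be avoided with ontologies as shallow as ours, because tree-shaped CQs over
ontologies of bounded depth have NDL-rewritings of polynomial
size~\cite{BKKPZ18}.

Remark~\ref{r:one} makes the TBox independent of the function, but not of its
number of arguments. It does not answer the question, asked in~\cite{KKPZ12},
whether exponential lower bounds hold over one fixed TBox.


\end{document}
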